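\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ksum}{\sum_{\substack{k_1+\cdots+k_n=k\\ k_j\geqslant 1}}}

\begin{document}

\title[A short proof of the weighted sum formulas]{A short proof of the weighted sum formulas of multiple zeta values with even arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give one short proof of the three weighted sum formulas of Z. Li and C. Qin, which concern products of zeta values, multiple zeta values and multiple zeta-star values with even arguments and polynomial weights. For multiple zeta values, we also obtain the sharper degree bound that was conjectured by L. Guo, P. Lei and J. Zhao and left open by Li and Qin.
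\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Let $k_1,\ldots,k_n$ be positive integers with $k_1\geqslant 2$. The associated multiple zeta value and multiple zeta-star value of depth $n$ are
\begin{align*}
\zeta(k_1,\ldots,k_n)&=\sum_{m_1>\cdots>m_n\geqslant 1}m_1^{-k_1}\cdots m_n^{-k_n},\\
\zeta^{\star}(k_1,\ldots,k_n)&=\sum_{m_1\geqslant\cdots\geqslant m_n\geqslant 1}m_1^{-k_1}\cdots m_n^{-k_n}.
\end{align*}
Throughout, $\zeta(0)=-\frac12$, the symbol $[x]$ is the floor of $x$, and the zero polynomial has degree $-\infty$.

Sums of these values over indices with a fixed total have been studied since L. Euler. For even arguments, the first example is the formula
$$\sum_{j=1}^{k-1}\zeta(2j,2k-2j)=\frac34\zeta(2k),\qquad k\geqslant 2,$$
of H. Gangl, M. Kaneko and D. Zagier \cite{GKZ}. It was extended to depths three and four by Z. Shen and T. Cai \cite{Shen-Cai}, and to every depth by M. E. Hoffman \cite{Hoffman2017}. L. Guo, P. Lei and J. Zhao \cite{GLZ} inserted polynomial weights in depths two and three, and were led to the following statement.

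\begin{conj}[{\cite[Conjecture 4.7]{GLZ}}]\label{Conj:GLZ}
Given a symmetric polynomial $F\in\Q[x_1,\ldots,x_n]$ of degree $r$, put
\begin{equation}\label{Eq:T}
T=\max\{[(r+n-2)/2],\,[(n-1)/2]\}.
\end{equation}
There are $c_0,\ldots,c_T\in\Q[x]$, of degree at most $\deg_{x_1}F$, such that for all $k\geqslant n$,
$$\ksum F(k_1,\ldots,k_n)\zeta(2k_1,\ldots,2k_n)=\sum_{l=0}^{\min\{T,k\}}c_l(k)\zeta(2l)\zeta(2k-2l).$$
\end{conj}

They also predicted a formula of this shape for the products $\zeta(2k_1)\cdots\zeta(2k_n)$. Z. Li and C. Qin \cite[Theorems 3.2 and 4.3]{Li-Qin} proved both formulas and a zeta-star analogue, each with the bound $\deg c_l\leqslant r+n-2l-1$. They left the bound $\deg_{x_1}F$ open. Their proof starts from an identity for Bernoulli numbers, which is obtained by inverting a triangular matrix of recursively defined polynomials and following the leading coefficients of the entries. It then reaches multiple zeta values through Hoffman's symmetric sum formulas \cite{Hoffman1992} and an evaluation of convolutions of powers. Z. Li and C. Xu \cite{Li-Xu} later treated multiple $t$-values in the same way.

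Our aim is to prove the three formulas of Li and Qin together, without these computations. In each case, the generating function of the weighted sums is a symmetric function of the quantities $-t^2/(t^2+\pi^2m^2)$, $m\geqslant 1$. Three properties are visible from this description. The function is a polynomial in $t^2$ and $t\coth t$, which gives the shape of the formula. It is $O(t^n)$ as $t\to+\infty$, which gives the cutoff $T$ and the range $k\geqslant n$. For multiple zeta values its poles have order at most $\deg_{x_1}F+1$, which gives the bound in Conjecture \ref{Conj:GLZ}.

Several ingredients come from earlier work. The operator $t\frac{d}{dt}$, and the exchange of powers of the Bernoulli generating function for its derivatives, are also the basis of \cite{Li-Qin}. The recursion we use for this exchange is a form of one due to Lucas and N\"orlund; see the account of I-C. Huang \cite{Huang}. For $F=1$, our generating function for multiple zeta values is the one that Hoffman studied by symmetric functions in \cite{Hoffman2017}. Binomial expansions of the weight appear in \cite{GLZ}. What we add is the description above for an arbitrary weight, and the use of growth and poles in place of coefficient identities. Our comparison is with \cite{Li-Qin,Li-Xu}. There is related work on sums with even arguments by M. Eie and his coauthors and by M. Gen\v{c}ev, which we have not been able to consult.

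Section \ref{Sec:Coth} contains a lemma on $t\coth t$. The formulas of Li and Qin are proved in Section \ref{Sec:WeightedSum}. Section \ref{Sec:Degree}, which is not needed for them, completes the proof of Conjecture \ref{Conj:GLZ}.

\section{The generating function of zeta values at even arguments}\label{Sec:Coth}

Put
$$u=t\coth t,\qquad q=-\frac{t^2}{\pi^2},\qquad w_m=\frac{q/m^2}{1-q/m^2}=-\frac{t^2}{t^2+\pi^2m^2}\quad(m\geqslant 1).$$
These functions of $t$ are holomorphic on $\Omega=\mathbb{C}\setminus\{\pm\pi im\mid m\geqslant 1\}$. Euler's partial fraction expansion of the cotangent reads $u=1-2\sum_{m\geqslant 1}w_m$, so
\begin{equation}\label{Eq:u}
u=-2\sum_{k\geqslant 0}\zeta(2k)q^k,\qquad |t|<\pi.
\end{equation}
The Taylor coefficients of $u$ are rational, and therefore $\pi^{2l}/\zeta(2l)\in\Q$ for $l\geqslant 0$.

Let $D=t\frac{d}{dt}$. Then $Dq^k=2kq^k$ and $Du=u+t^2-u^2$, whence
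\begin{equation}\label{Eq:Recursion}
\frac1jD(u^j)=u^j+t^2u^{j-1}-u^{j+1},\qquad j\geqslant 1.
\end{equation}
Let $V_N$ be the $\Q$-span of the functions $t^{2l}u^j$ with $l,j\geqslant 0$ and $2l+j\leqslant N$. The definition and \eqref{Eq:Recursion} give
\begin{equation}\label{Eq:Filtration}
V_NV_{N'}\subseteq V_{N+N'},\qquad DV_N\subseteq V_{N+1}.
\end{equation}

\begin{lem}\label{Lem:NormalForm}
Let $n\geqslant 1$ and $r\geqslant 0$ be integers, and define $T$ by \eqref{Eq:T}. If $G\in V_{r+n}$ and $G(t)=O(t^n)$ as $t\to+\infty$, then
\begin{equation}\label{Eq:NormalForm}
G=A(t^2)+\sum_{l=0}^{T}t^{2l}C_l(D)u
\end{equation}
for some $A,C_l\in\Q[x]$ with $\deg A\leqslant n/2$ and $\deg C_l\leqslant r+n-2l-1$.
\end{lem}

\begin{proof}
Let $W_N$ be the $\Q$-span of the $t^{2l}$ with $2l\leqslant N$ and the $t^{2l}D^ju$ with $2l+j+1\leqslant N$. Then $DW_N\subseteq W_{N+1}$ and $t^2W_N\subseteq W_{N+2}$. Starting from $1\in W_0$ and $u\in W_1$, and solving \eqref{Eq:Recursion} for $u^{j+1}$, we get $u^j\in W_j$ for all $j$. Thus $V_N\subseteq W_N$, and we can write
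$$G=A(t^2)+\sum_{l\geqslant 0}t^{2l}C_l(D)u,\qquad \deg C_l\leqslant r+n-2l-1.$$

For $t>0$ we have $u=t+2t\sum_{m\geqslant 1}e^{-2mt}$. Since $Dt=t$, it follows that $C_l(D)u=C_l(1)t+O(e^{-t})$ as $t\to+\infty$, and so
$$G(t)=A(t^2)+\sum_{l\geqslant 0}C_l(1)t^{2l+1}+o(1).$$
As $G(t)=O(t^n)$, the polynomial on the right has degree at most $n$. Its even and odd parts give
\begin{equation}\label{Eq:Vanishing}
\deg A\leqslant n/2,\qquad C_l(1)=0\quad\text{for }2l\geqslant n.
\end{equation}
If $l>T$, then $2l\geqslant r+n-1$ and $2l\geqslant n$. Hence $C_l$ is a constant that vanishes at $1$, that is, $C_l=0$.
\end{proof}

\section{Weighted sum formulas with even arguments}\label{Sec:WeightedSum}

Fix $F\in\Q[x_1,\ldots,x_n]$ of degree $r$, and let $M$ be one of the following sets of $n$-tuples $(m_1,\ldots,m_n)$ of positive integers:
\begin{itemize}
\item[(a)] all tuples;
\item[(b)] the tuples with $m_1>\cdots>m_n$;
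\item[(c)] the tuples with $m_1\geqslant\cdots\geqslant m_n$.
\end{itemize}
In cases (b) and (c), assume that $F$ is symmetric. The three sums to be evaluated are
$$S(k)=\ksum F(k_1,\ldots,k_n)\sum_{(m_1,\ldots,m_n)\in M}m_1^{-2k_1}\cdots m_n^{-2k_n}.$$

The polynomial $\binom{x-1}{a-1}$ has degree $a-1$ for $a\geqslant 1$. Hence there is a unique expansion
\begin{equation}\label{Eq:F}
F=\sum_{\mathbf a}\gamma_{\mathbf a}\binom{x_1-1}{a_1-1}\cdots\binom{x_n-1}{a_n-1},\qquad\gamma_{\mathbf a}\in\Q,
\end{equation}
over the tuples $\mathbf a=(a_1,\ldots,a_n)$ of positive integers with $a_1+\cdots+a_n\leqslant r+n$. Define
$$\Phi(y_1,\ldots,y_n)=\sum_{\mathbf a}\gamma_{\mathbf a}y_1^{a_1}\cdots y_n^{a_n},\qquad
G(t)=\sum_{(m_1,\ldots,m_n)\in M}\Phi(w_{m_1},\ldots,w_{m_n}).$$
By the uniqueness of \eqref{Eq:F}, the polynomial $\Phi$ is symmetric whenever $F$ is. Since all $a_j\geqslant 1$ and $w_m=O(m^{-2})$ on compact subsets of $\Omega$, the series $G$ converges absolutely and locally uniformly on $\Omega$.

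For $|t|<\pi$, the binomial series gives
\begin{equation}\label{Eq:Binomial}
w_m^a=\sum_{k\geqslant 1}\binom{k-1}{a-1}\frac{q^k}{m^{2k}}.
\end{equation}
Inserting this into $G$ produces an absolutely convergent series, and \eqref{Eq:F} turns it into
\begin{equation}\label{Eq:G}
G(t)=\sum_{k\geqslant n}S(k)q^k,\qquad |t|<\pi.
\end{equation}

\begin{lem}\label{Lem:G}
In all three cases, $G\in V_{r+n}$ and $G(t)=O(t^n)$ as $t\to+\infty$.
\end{lem}

\begin{proof}
For $a\geqslant 1$, let $p_a=\sum_{m\geqslant 1}w_m^a$. By \eqref{Eq:Binomial} and \eqref{Eq:u}, for $|t|<\pi$ we have
$$p_a=\sum_{k\geqslant 1}\binom{k-1}{a-1}\zeta(2k)q^k=\binom{D/2-1}{a-1}\frac{1-u}{2}.$$
The two outer expressions then agree on all of $\Omega$, and \eqref{Eq:Filtration} shows that $p_a\in V_a$. For the first assertion it is therefore enough to write $G$ as a $\Q$-linear combination of products $p_{b_1}\cdots p_{b_s}$ with $b_1+\cdots+b_s\leqslant r+n$.

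In case (a) we have $G=\sum_{\mathbf a}\gamma_{\mathbf a}p_{a_1}\cdots p_{a_n}$. In cases (b) and (c), the symmetric polynomial $\Phi$ is summed over all sets, respectively all multisets, of $n$ indices. So $G$ is a symmetric function of $w_1,w_2,\ldots$ of degree at most $r+n$, and we need only the classical fact that the power sums generate the symmetric functions over $\Q$. To recall the argument, $G$ is a $\Q$-linear combination of the sums
$$\sum_{m_1,\ldots,m_s\text{ distinct}}w_{m_1}^{b_1}\cdots w_{m_s}^{b_s},\qquad b_j\geqslant 1,\quad b_1+\cdots+b_s\leqslant r+n.$$
Such a sum differs from $p_{b_1}\cdots p_{b_s}$ by sums of the same kind and degree with fewer indices, so induction on $s$ applies.

For the second assertion, let $t>0$. Then $-1<w_m<0$, so $|w_m|^a\leqslant -w_m$ for $a\geqslant 1$, and
\[
|G(t)|\leqslant\sum_{\mathbf a}|\gamma_{\mathbf a}|\Bigl(-\sum_{m\geqslant 1}w_m\Bigr)^n=\sum_{\mathbf a}|\gamma_{\mathbf a}|\Bigl(\frac{u-1}{2}\Bigr)^n=O(t^n).\qedhere
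\]
\end{proof}

By Lemmas \ref{Lem:NormalForm} and \ref{Lem:G}, the function $G$ has the form \eqref{Eq:NormalForm}. We take the coefficient of $q^k$ with $k\geqslant n$. The term $A(t^2)$ contributes nothing, because $\deg A<n$. As $t^{2l}=(-\pi^2)^lq^l$, equations \eqref{Eq:u} and \eqref{Eq:G} give
$$S(k)=-2\sum_{l=0}^{\min\{T,k\}}(-\pi^2)^lC_l(2k-2l)\zeta(2k-2l).$$
On setting
\begin{equation}\label{Eq:c}
c_l(x)=-\frac{2(-\pi^2)^l}{\zeta(2l)}\,C_l(2x-2l)\in\Q[x],
\end{equation}
we have proved the formulas of Li and Qin.

\begin{thm}[{\cite[Theorems 3.2 and 4.3]{Li-Qin}}]\label{Thm:Main}
Let $n\geqslant 1$, let $F\in\Q[x_1,\ldots,x_n]$ have degree $r$, and put $T=\max\{[(r+n-2)/2],[(n-1)/2]\}$. Let $Z(k_1,\ldots,k_n)$ denote one of
$$\text{\rm(a) }\zeta(2k_1)\cdots\zeta(2k_n),\qquad\text{\rm(b) }\zeta(2k_1,\ldots,2k_n),\qquad\text{\rm(c) }\zeta^{\star}(2k_1,\ldots,2k_n),$$
and suppose in cases {\rm(b)} and {\rm(c)} that $F$ is symmetric. In each case there are polynomials $c_0,\ldots,c_T\in\Q[x]$, depending only on $F$, such that $\deg c_l\leqslant r+n-2l-1$ and, for every integer $k\geqslant n$,
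\begin{equation}\label{Eq:Main}
\ksum F(k_1,\ldots,k_n)Z(k_1,\ldots,k_n)=\sum_{l=0}^{\min\{T,k\}}c_l(k)\zeta(2l)\zeta(2k-2l).
\end{equation}
\end{thm}

By \eqref{Eq:Vanishing} and \eqref{Eq:c}, the polynomial $c_l(x)$ is divisible by $2x-2l-1$ when $2l\geqslant n$. This accounts for the factor $2k-5$ that accompanies $\zeta(4)\zeta(2k-4)$ in the depth four examples of \cite{Li-Qin}.

The proof also computes the coefficients, as the following known case illustrates.

\begin{exam}
Take $n=2$ and $F=x_1x_2$ in case {\rm(b)}. Then $\Phi=(y_1+y_1^2)(y_2+y_2^2)$, and
$$2G=(p_1+p_2)^2-(p_2+2p_3+p_4)=\frac{(Du)^2}{16}+\frac{(D^3-4D)u}{96}.$$
From \eqref{Eq:Recursion} we find $6(Du)^2=6t^2+(D-D^3)u+4t^2(D-1)u$, so that
$$G=\frac{t^2}{32}-\frac{Du}{64}+\frac{t^2(D-1)u}{48}.$$
For $k\geqslant 2$, the coefficient of $q^k$ is the formula of Shen and Cai \cite{Shen-Cai} (see also \cite{GLZ}),
$$\sum_{j=1}^{k-1}j(k-j)\zeta(2j,2k-2j)=\frac{k}{16}\zeta(2k)+\frac{2k-3}{4}\zeta(2)\zeta(2k-2).$$
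\end{exam}

\section{The degree bound for multiple zeta values}\label{Sec:Degree}

The largest degree of the polynomials $C_l$ can be read from the poles of $G$.

\begin{lem}\label{Lem:Pole}
Let $H=A(t^2)+\sum_{l=0}^Tt^{2l}C_l(D)u$, where $A$ and the $C_l$ are polynomials and the $C_l$ are not all zero. Put $\delta=\max_l\deg C_l$. Then $H$ has a pole of order exactly $\delta+1$ at $t=\pi im$ for all large integers $m$.
\end{lem}

\begin{proof}
At $\pi im\neq 0$ the function $u$ has a simple pole, so $D^ju$ has a pole of order exactly $j+1$. Write $H=A(t^2)+\sum_{j=0}^{\delta}P_j(t)D^ju$ with polynomials $P_j$. Then $P_\delta\neq 0$, and so $P_\delta(\pi im)\neq 0$ for all large $m$.
\end{proof}

Now consider case (b), and put $d=\deg_{x_1}F$. By symmetry $F$ has degree $d$ in each variable, so by \eqref{Eq:F} the polynomial $\Phi$ has degree at most $d+1$ in each variable. Fix $m\geqslant 1$. The entries of a tuple in $M$ are distinct, so at most one of them equals $m$. Hence $G$ is a polynomial of degree at most $d+1$ in $w_m$, whose coefficients are series in the $w_{m'}$ with $m'\neq m$. These series converge uniformly near $\pi im$ and are holomorphic there, while $w_m$ has a simple pole. Thus $G$ has a pole of order at most $d+1$ at $\pi im$. Lemma \ref{Lem:Pole} now gives $\deg C_l\leqslant d$ for every $l$, and by \eqref{Eq:c} we arrive at the following result.

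\begin{thm}\label{Thm:Degree}
In case {\rm(b)} of Theorem \ref{Thm:Main}, we have
$$\deg c_l\leqslant\min\{\deg_{x_1}F,\ r+n-2l-1\},\qquad 0\leqslant l\leqslant T.$$
In particular, Conjecture \ref{Conj:GLZ} holds.
\end{thm}

Lemma \ref{Lem:Pole} also shows that the polynomials in \eqref{Eq:Main} are unique in all three cases. Indeed, the difference of two solutions corresponds under \eqref{Eq:c} to a function $\sum_lt^{2l}C_l(D)u$ in which the coefficient of $q^k$ vanishes for all $k\geqslant n$. This function is a polynomial and has no poles, so every $C_l$ is zero. Theorem \ref{Thm:Degree} therefore applies to the polynomials constructed in \cite{Li-Qin}.

\begin{exam}
For $F=1$ in case {\rm(b)}, Theorem \ref{Thm:Degree} says that the $c_l$ are constants, in agreement with \cite{Hoffman2017}. They are not all zero, since $S(k)>0$. Passing to $F=(x_1+\cdots+x_n)^d$ multiplies each of them by $x^d$. Hence the bound $\deg_{x_1}F$ is attained for every $n$ and $d$.
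\end{exam}

\begin{thebibliography}{9}

\bibitem{GKZ}
H. Gangl, M. Kaneko and D. Zagier, Double zeta values and modular forms, in \emph{Automorphic Forms and Zeta Functions}, World Scientific, 2006, 71--106.

\bibitem{GLZ}
L. Guo, P. Lei and J. Zhao, Families of weighted sum formulas for multiple zeta values, \emph{Int. J. Number Theory} \textbf{11} (2015); arXiv:1401.6461.

\bibitem{Hoffman1992}
M. E. Hoffman, Multiple harmonic series, \emph{Pacific J. Math.} \textbf{152} (1992), 275--290.

\bibitem{Hoffman2017}
M. E. Hoffman, On multiple zeta values of even arguments, \emph{Int. J. Number Theory} \textbf{13} (2017); arXiv:1205.7051.

\bibitem{Huang}
I-C. Huang, Algebraic structures of Bernoulli numbers and polynomials, arXiv:1005.0177.

\bibitem{Li-Qin}
Z. Li and C. Qin, Weighted sum formulas of multiple zeta values with even arguments, \emph{Math. Z.} \textbf{291} (2019); arXiv:1612.06563. Theorem numbers refer to the arXiv version.

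\bibitem{Li-Xu}
Z. Li and C. Xu, Weighted sum formulas of multiple $t$-values with even arguments, \emph{Forum Math.} \textbf{32} (2020); arXiv:1908.03200.

\bibitem{Shen-Cai}
Z. Shen and T. Cai, Some identities for multiple zeta values, \emph{J. Number Theory} \textbf{132} (2012), 314--323.

\end{thebibliography}

\end{document}
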